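\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\NW}{{\nwarrow}}
\newcommand{\NE}{{\nearrow}}
\newcommand{\both}{{\nwarrow\mkern-14mu\nearrow}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\GT}{\mathrm{GT}}
\newcommand{\GMT}{\mathrm{GMT}}
\newcommand{\SGT}{\mathrm{SGT}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\AR}{\mathrm{AR}}
\newcommand{\etop}{\eta_{\mathrm{top}}}
\newcommand{\einv}{\eta_{\mathrm{inv}}}

\begin{document}

\title{A short bijective proof of the refined operator formula\\ for alternating sign matrices}
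\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fischer and Konvalinka proved the operator formula by a signed bijection between monotone triangles and shifted Gelfand-Tsetlin patterns. Inoue gave two refinements. One preserves the top entry and the inversion number, and the other preserves the $n+3$ statistics of Fischer and Schreier-Aigner. We give a short self-contained proof of both, for every integer bottom row. We write each interval in the definition of a triangle as a difference of two half-lines. Two explicit involutions then connect both sides to one and the same set. The construction needs no recursion on the number of rows and no auxiliary parameter.
\end{abstract}

\tableofcontents

\section{Introduction}

An \emph{alternating sign matrix} (ASM) is a square matrix over $\{0,1,-1\}$ in which the nonzero entries of every row and every column read $1,-1,1,\dots,-1,1$. The smallest one that is not a permutation matrix is
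\begin{equation}\label{eq:asm}
\begin{pmatrix}0&1&0\\1&-1&1\\0&1&0\end{pmatrix}.
\end{equation}
Mills, Robbins and Rumsey \cite{MRR} conjectured that ASMs are equinumerous with descending plane partitions, and proofs were given by Zeilberger \cite{Zeil} and Kuperberg \cite{Kup}. Another proof goes through Fischer's operator formula \cite{F06,F10,F16}, which counts monotone triangles with a given bottom row $\kk$ by applying shift operators to the number of Gelfand-Tsetlin patterns. Fischer and Konvalinka \cite{FK} made this formula bijective. They built a signed bijection, or \emph{sijection}, between monotone triangles and shifted Gelfand-Tsetlin patterns.

Inoue \cite{Ino} asked that such a sijection be \emph{compatible} with statistics, that is, preserve them. For every $\kk\in\mathbb Z^n$ he constructed
\begin{itemize}
\item a sijection from generalized monotone triangles to shifted Gelfand-Tsetlin patterns that is compatible with the top entry and the inversion number, two of the statistics studied in \cite{BDZ};
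\item a sijection $\GMT(\kk)\Rightarrow\AR_n\times\SGT(\kk)$ that is compatible with the $n+3$ statistics in the refined operator formula of Fischer and Schreier-Aigner \cite{FS}.
\end{itemize}
His is the only earlier bijective proof of these results that we know. Like \cite{FK}, it proceeds by induction on $n$. The inductive step is assembled from nine auxiliary families of sijections, four of which are themselves defined by induction. They are combined by products, signed unions and repeated use of the involution principle. The result depends on an auxiliary integer $x$, and a further argument shows that it stabilizes as $x\to\pm\infty$.

We give a direct proof of both results, which are stated as Theorem \ref{thm:main}. The idea is to substitute
\[
[a,b)=[a,\infty)-[b,\infty)
\]
at all entries of a triangle at once. Each entry then selects one of its two lower neighbours as a parent, and the triangle becomes a forest. Forests in which some parent has two children cancel in pairs. Each remaining forest is described by a permutation, a table of arrows and a table of nonnegative integers, and this description is the same on both sides. The antisymmetry of Gelfand-Tsetlin patterns in the bottom row, which \cite{FK,Ino} obtain from two mutually recursive sijections, becomes a transposition of this permutation. The whole argument for the $n+3$ statistics is in Sections \ref{sec:forests} and \ref{sec:main}. It uses the involution principle once.

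Several ingredients come from earlier work. Splitting intervals at a finite point $x$ is basic to \cite{FK}, and the half-open convention and the limit $x\to\infty$ are from \cite{Ino}. Our rearrangements of arrows are global versions of the row-by-row ones in \cite[Problems 8 and 9]{FK} and \cite[Constructions 5.9 and 5.10]{Ino}. Their algebraic ancestor is the cancellation in \cite[Section 5]{F10}. The generating function of the surviving forests is a series expansion of the antisymmetrizer formula in \cite{FS}. For ordinary Gelfand-Tsetlin patterns, Makhlin \cite{Mak} showed by a computation with rational functions that only $n!$ cones, indexed by systems of disjoint chains, contribute to Brion's formula when the bottom row is regular. Our cancellation is a bijective relative of that result, in the spirit of path switching \cite{GV}. What is new here is the forest model with arrows and the resulting non-recursive construction.

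Following \cite{FK,Ino}, we use the heading ``Construction'' for explicit descriptions of maps.

\section{Preliminaries}

\subsection{Signed sets, sijections and compatibility}

A \emph{signed set} is a set $S$ with a function $\sgn\colon S\to\{1,-1\}$. Reversing all signs gives $-S$, and signs multiply in Cartesian products. An ordinary set is regarded as positive. The signed sets in Theorem \ref{thm:main} are finite, but the auxiliary ones may be infinite. For $a,b\in\mathbb Z$, the \emph{signed interval} $[a,b)$ consists of the integers $y$ with $a\le y<b$, taken with sign $1$, and those with $b\le y<a$, taken with sign $-1$.

A \emph{sijection} $S\Rightarrow T$ is an involution of $S\sqcup-T$ that reverses the sign of every element \cite{FK}. A map $\varphi$ is \emph{compatible} with a function $\eta$, called a \emph{statistic}, if $\eta(\varphi(s))=\eta(s)$ for all $s$ \cite{Ino}.

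\subsection{The involution principle}

We use the principle of Garsia and Milne \cite{GM} in the following form.

\begin{lemma}\label{lem:GM}
Let $W$ be a signed set, $U\subseteq W$, and $\eta$ a statistic on $W$ with finite fibres. Let $\alpha$ and $\beta$ be sign-reversing involutions of $W\setminus U$ and of $W$, respectively, both compatible with $\eta$. For $s\in U$, let $\varphi(s)$ be the first of the elements
\[
\beta s,\quad \beta\alpha\beta s,\quad \beta\alpha\beta\alpha\beta s,\quad\dots
\]
that lies in $U$. Then $\varphi$ is a well-defined sign-reversing involution of $U$, compatible with $\eta$.
\end{lemma}

\begin{proof}
Draw an edge for each pair matched by $\alpha$ and for each pair matched by $\beta$. Every component lies in a fibre of $\eta$, so it is finite. Vertices in $U$ have degree one and all others have degree two. Hence the component of $s\in U$ is a path, and its other end is $\varphi(s)$. The edges of this path alternate, starting and ending with $\beta$, so their number is odd.
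\end{proof}

In particular, compatible sijections $S\Rightarrow T$ and $T\Rightarrow V$ of finite signed sets can be composed. Take $W=(S\sqcup-T)\sqcup(T\sqcup-V)$, let $\beta$ be the union of the two sijections, and let $\alpha$ exchange the two copies of $T$.

\section{About decorated triangles}

\subsection{Definitions}

A \emph{decoration} is one of the four pairs $\mu=(\ell(\mu),r(\mu))$ given by
\[
\NW=(1,0),\qquad \NE=(0,1),\qquad \both=(1,1),\qquad \circ=(0,0).
\]
The first three are \emph{arrows} and the last is the \emph{blank}. Put $d(\mu)=r(\mu)-\ell(\mu)$.

A \emph{triangle} with bottom row $\kk\in\mathbb Z^n$ has an integer entry $a_{i,j}$ and a decoration $\mu_{i,j}$ at each \emph{position} $(i,j)$ with $1\le j\le i\le n$, and satisfies $a_{n,j}=k_j$. Row $1$ is at the top. Positions are ordered row by row from the top, and from left to right within a row. Each triangle we consider is either \emph{arrowed}, meaning that all decorations are arrows, or \emph{blank}, meaning that all are $\circ$. For $i<n$, the two lower neighbours of $(i,j)$ determine the bounds
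\[
L_{i,j}=a_{i+1,j}+r(\mu_{i+1,j}),\qquad R_{i,j}=a_{i+1,j+1}-\ell(\mu_{i+1,j+1}).
\]

\begin{definition}
A triangle is \emph{admissible} if $a_{i,j}\in[L_{i,j},R_{i,j})$ for all positions with $i<n$. Its sign is the product of the signs of these entries in their signed intervals. The admissible arrowed triangles with bottom row $\kk$ form the signed set $\GMT(\kk)$ of \emph{generalized monotone triangles}. The admissible blank ones form the signed set $\GT(\kk)$ of \emph{Gelfand-Tsetlin patterns}.
\end{definition}

Let $\AR_n$ be the set of \emph{arrow rows} $\nu=(\nu_1,\dots,\nu_n)$. An \emph{arrow pattern} is a family of arrows $t=(t_{j,j'})_{1\le j<j'\le n}$. It shifts $\kk$ to the vector $t(\kk)$ with
\begin{equation}\label{eq:shift}
t(\kk)_j=k_j+\sum_{j'>j}r(t_{j,j'})-\sum_{j'<j}\ell(t_{j',j}).
\end{equation}
The signed set $\SGT(\kk)$ of \emph{shifted Gelfand-Tsetlin patterns} consists of the pairs $(t,G)$ with $G\in\GT(t(\kk))$, signed as $G$. (In \cite{FK,Ino} the arrows of $t$ are drawn with their directions reversed.)

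\subsection{Statistics and the main theorem}

For any of these objects, $\eta_u$, $\eta_v$ and $\eta_w$ are the total numbers of arrows $\NE$, $\NW$ and $\both$ in it. The \emph{inversion number} is $\einv=\eta_u+\eta_w$. For a triangle we put $\etop=a_{1,1}$ and
\begin{equation}\label{eq:eta}
\eta_i=\sum_{j=1}^{i}\bigl(a_{i,j}+d(\mu_{i,j})\bigr)-\sum_{j=1}^{i-1}a_{i-1,j}\qquad(1\le i\le n).
\end{equation}
The top entry of $(t,G)$ or $(\nu,t,G)$ is that of $G$, and $\eta_i(\nu,t,G)=\eta_i(G)+d(\nu_i)$. We abbreviate
\[
\eta=(\eta_u,\eta_v,\eta_w,\eta_1,\dots,\eta_n,\etop).
\]
The first $n+3$ components are the statistics of \cite{FS,Ino}.

A star on a signed set means that each sign is multiplied by $(-1)^{\eta_w}$. Inoue uses the starred signs in his Sections 5.1--5.5 and the unstarred signs in his Section 5.6.

\begin{theorem}[Inoue {\cite[Section 5]{Ino}}]\label{thm:main}
For every $\kk\in\mathbb Z^n$ there are explicit sijections
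\begin{enumerate}
\item[(a)] $\GMT(\kk)\Rightarrow\AR_n\times\SGT(\kk)$, compatible with $\eta$;
\item[(b)] $\GMT(\kk)^*\Rightarrow\SGT(\kk)^*$, compatible with $\etop$ and $\einv$.
\end{enumerate}
Both commute with adding a constant to all entries.
\end{theorem}

\section{About forests}\label{sec:forests}

Everything in this section applies both to arrowed and to blank triangles.

\subsection{Definitions and the first involution}

\begin{definition}
A \emph{forest} is a triangle, not necessarily admissible, in which each position $(i,j)$ with $i<n$ is given a \emph{parent}. The parent is either
\begin{itemize}
\item the left neighbour $(i+1,j)$, which is allowed if $a_{i,j}\ge L_{i,j}$, or
\item the right neighbour $(i+1,j+1)$, which is allowed if $a_{i,j}\ge R_{i,j}$.
\end{itemize}
The \emph{slack} at $(i,j)$ is $a_{i,j}-L_{i,j}$ in the first case and $a_{i,j}-R_{i,j}$ in the second. The sign of the forest is $-1$ to the number of positions whose parent is on the right.
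\end{definition}

Given the bottom row, the parents, the decorations and the nonnegative slacks can be chosen freely. They determine the entries from the bottom up.

\begin{construction}[Switching a parent]\label{con:alpha}
If a forest has a position at which both parents are allowed, let $\alpha$ change the parent of the first such position, keeping all entries and decorations. This is a sign-reversing involution compatible with $\eta$.

In the remaining forests, each position with $i<n$ satisfies either $L_{i,j}\le a_{i,j}<R_{i,j}$ and has the left parent, or $R_{i,j}\le a_{i,j}<L_{i,j}$ and has the right parent. So these forests are exactly the admissible triangles, with the same signs. We identify them from now on.\qed
\end{construction}

\subsection{Forests without forks}

A \emph{fork} is a position with two children. In a forest without forks, each row $p$ has exactly one childless position. We call it the \emph{head} of \emph{strand} $p$, where the strand consists of the head and its ancestors in rows $p+1,\dots,n$. Row $q$ thus consists of one position from each of the strands $1,\dots,q$. The \emph{code} $(\pi,\tau,m)$ of the forest records
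\begin{itemize}
\item the permutation $\pi=\pi_1\cdots\pi_n$ listing the strands from left to right in the bottom row;
\item for $p\le q$, the decoration $\tau_{pq}$ of strand $p$ in row $q$;
\item for $p<q$, the slack $m_{pq}\ge0$ of strand $p$ in row $q-1$.
\end{itemize}
We extend the notation by $\tau_{qp}=\tau_{pq}$ and $m_{qp}=-m_{pq}$. For $p\ne q$ we put
\[
s_{pq}=\begin{cases}r(\tau_{pq})&\text{if $p$ is to the left of $q$ in $\pi$},\\
-\ell(\tau_{pq})&\text{otherwise},\end{cases}
\qquad\text{so that}\qquad s_{pq}+s_{qp}=d(\tau_{pq}).
\]

\begin{lemma}\label{lem:code}
For each bottom row, every triple $(\pi,\tau,m)$ is the code of exactly one forest without forks. This forest has sign $\sgn\pi$. If $b_p$ denotes the bottom entry of strand $p$, then
\begin{equation}\label{eq:weight}
\eta_p=b_p+d(\tau_{pp})+\sum_{q\ne p}(s_{pq}+m_{pq}).
\end{equation}
\end{lemma}

\begin{proof}
The parent map from row $q-1$ to row $q$ sends $j$ to $j$ or $j+1$, so it is weakly increasing. If it is injective, it is therefore determined by the head $(q,h)$ that it misses: positions $j<h$ have the left parent and positions $j\ge h$ have the right parent. Hence strands do not cross, and $h$ is the place of $q$ among the letters $1,\dots,q$ of $\pi$. Any $h\in\{1,\dots,q\}$ can be chosen in each row $q$, so the choices of parents correspond bijectively to the permutations $\pi$. The tables $\tau$ and $m$ list the other free data. This proves the first claim.

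For $p<q$, strand $p$ goes from row $q-1$ to a right parent exactly when $p$ is to the right of $q$ in $\pi$. This gives the sign. It also shows that the entry of strand $p$ in row $q-1$ equals its entry in row $q$ plus $s_{pq}+m_{pq}$.

Now evaluate $\eta_p$ in \eqref{eq:eta} strand by strand. The head of strand $p$ contributes
$b_p+\sum_{q>p}(s_{pq}+m_{pq})+d(\tau_{pp})$. A strand $q<p$ contributes
$d(\tau_{qp})-s_{qp}-m_{qp}=s_{pq}+m_{pq}$. The total is \eqref{eq:weight}.
\end{proof}

\subsection{The second involution}

\begin{construction}[Exchanging two strands]\label{con:beta}
Suppose that a forest has a fork, and let $(i+1,j+1)$ be the first one. Rows $1,\dots,i$ then form a forest without forks. Let $(\pi,\tau,m)$ be its code, and let $p=\pi_j$ and $q=\pi_{j+1}$ be the strands ending at the two children of the fork. The map $\beta$ exchanges
\begin{enumerate}
\item the letters $p$ and $q$ in $\pi$;
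\item the slacks at the positions $(i,j)$ and $(i,j+1)$;
\item the decoration of the fork and the decoration $\tau_{pq}$.
\end{enumerate}
It keeps the rest of the code, and all other parents, slacks and decorations not recorded in the code. The entries are then recomputed from the bottom up. By Lemma \ref{lem:code}, this defines a forest. See Figure \ref{fig:beta}.\qed
\end{construction}

\begin{figure}[h]
\centering
\begin{tikzpicture}[xscale=0.9,yscale=1.05]
\node (a) at (2,2) {$4^{\NW}$};
\node (b) at (1,1) {$3^{\NW}$}; \node (c) at (3,1) {$6^{\NW}$};
\node at (0,0) {$1^{\NW}$}; \node (d) at (2,0) {$3^{\NE}$}; \node at (4,0) {$5^{\NW}$};
\draw (a)--(b)--(d)--(c);
\node at (6,1) {$\overset{\beta}{\longleftrightarrow}$};
\node (A) at (10,2) {$4^{\NW}$};
\node (B) at (9,1) {$4^{\NW}$}; \node (C) at (11,1) {$3^{\NE}$};
\node at (8,0) {$1^{\NW}$}; \node (D) at (10,0) {$3^{\NW}$}; \node at (12,0) {$5^{\NW}$};
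\draw (A)--(C)--(D)--(B);
\end{tikzpicture}
\caption{Two forests matched by $\beta$. The slacks in row $2$ are $(0,2)$ on the left and $(2,0)$ on the right. Both forests have $(\eta_1,\eta_2,\eta_3)=(3,3,-1)$.}
\label{fig:beta}
\end{figure}

\begin{proposition}\label{prop:beta}
The map $\beta$ is a sign-reversing involution of the forests that have a fork and a given bottom row. It is compatible with $\eta$.
\end{proposition}

\begin{proof}
Positions in rows $i,\dots,n-1$ keep their parents, and rows $1,\dots,i$ still contain no fork. So the first fork does not move, and $\beta$ is an involution. It reverses the sign because $\pi$ changes by a transposition. It only permutes decorations, so it preserves $\eta_u$, $\eta_v$ and $\eta_w$.

The entries below row $i$ do not change. In row $i$ only the entries $b_p$ and $b_q$ of the two children can change. Let $c$ and $\mu$ be the entry and the decoration of the fork, let $\kappa=\tau_{pq}$, and let $e$ and $f$ be the slacks at $(i,j)$ and $(i,j+1)$, all taken before applying $\beta$. Then
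\[
\begin{array}{l|cc|cc}
 & b_p & s_{pq} & b_q & s_{qp}\\ \hline
\text{before} & c-\ell(\mu)+e & r(\kappa) & c+r(\mu)+f & -\ell(\kappa)\\
\text{after} & c+r(\kappa)+e & -\ell(\mu) & c-\ell(\kappa)+f & r(\mu)
\end{array}
\]
so $b_p+s_{pq}$ and $b_q+s_{qp}$ are unchanged. No other value of $s$ changes, since $p$ and $q$ are adjacent in $\pi$. Formula \eqref{eq:weight} for the top $i$ rows now shows that $\eta_1,\dots,\eta_i$ are preserved, and so is $\etop=\eta_1-d(\tau_{11})$.

The fork and its children contribute $c+d(\mu)-b_p-b_q=-c-e-f$ to $\eta_{i+1}$, and they contribute the same amount afterwards. The statistics $\eta_{i+2},\dots,\eta_n$ involve nothing that has changed.
\end{proof}

\section{Sijections for monotone triangles}

\subsection{A sijection $\GMT(\kk)\Rightarrow\AR_n\times\SGT(\kk)$}\label{sec:main}

Let $\mathcal A$ be the signed set of arrowed forests with bottom row $\kk$. Let $\mathcal B$ consist of the triples $(\nu,t,G)$, signed as $G$, where $\nu\in\AR_n$, $t$ is an arrow pattern, and $G$ is a blank forest with bottom row $t(\kk)$.

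\begin{construction}[Moving the arrows]\label{con:theta}
Let $F\in\mathcal A$ have no fork, and let $(\pi,\tau,m)$ be its code. Define $\theta(F)=(\nu,t,G)$ by
\[
\nu_p=\tau_{pp},\qquad t_{j,j'}=\tau_{\pi_j\pi_{j'}},
\]
where $G$ is the blank forest without forks that has bottom row $t(\kk)$ and the same $\pi$ and $m$.\qed
\end{construction}

\begin{proposition}\label{prop:theta}
The map $\theta$ is a sign-preserving bijection between the elements of $\mathcal A$ without forks and those of $\mathcal B$. It is compatible with $\eta$.
\end{proposition}

\begin{proof}
For fixed $\pi$, the pair $(\nu,t)$ is a reindexing of $\tau$. So $\theta$ preserves the numbers of arrows, and by Lemma \ref{lem:code} it is bijective and preserves signs. If $p=\pi_j$, then \eqref{eq:shift} reads $t(\kk)_j=k_j+\sum_{q\ne p}s_{pq}$, with $s$ computed in $F$. Applying \eqref{eq:weight} to $F$ and to $G$ gives
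\[
\eta_p(F)=t(\kk)_j+d(\nu_p)+\sum_{q\ne p}m_{pq}=\eta_p(G)+d(\nu_p).
\]
Finally, $\etop=\eta_1-d(\nu_1)$ on both sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Put
\[
W=\mathcal A\sqcup-\mathcal B,\qquad U=\GMT(\kk)\sqcup-\bigl(\AR_n\times\SGT(\kk)\bigr).
\]
Let $\alpha$ and $\beta$ act on a triple $(\nu,t,G)$ through $G$. By Construction \ref{con:alpha}, $\alpha$ is a sign-reversing involution of $W\setminus U$. Extend $\beta$ to the elements without forks by $\theta$ and $\theta^{-1}$. By Propositions \ref{prop:beta} and \ref{prop:theta}, this is a sign-reversing involution of $W$. Both involutions are compatible with $\eta$.

The fibres of $\eta$ on $W$ are finite. Indeed, there are finitely many choices of arrows and parents. Once these are fixed, $\eta$ determines all row sums by \eqref{eq:eta}. The entries are also bounded below, since each is at least the entry of its parent minus $1$.

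Lemma \ref{lem:GM} now gives the sijection: apply $\beta$ and $\alpha$ alternately until the triangle is admissible again. Both maps commute with adding a constant to all entries, and hence so does the sijection.
\end{proof}

\begin{example}
Take $\kk=(1,3,5)$. In the following run no fork occurs, and all arrows but one are $\NW$.
\[
\begin{array}{c|c|c|c|c}
\text{step}&\text{set}&\text{rows}&\pi&\text{place of }\NE\\ \hline
\text{start}&\GMT(\kk)&(2),(1,4),(1,3,5)&123&\mu_{3,3}\\
\theta&\mathcal B&(2),(1,3),(1,2,3)&123&\nu_3\\
\alpha&\mathcal B&(2),(1,3),(1,2,3)&132&\nu_3\\
\theta^{-1}&\mathcal A&(2),(1,4),(1,3,5)&132&\mu_{3,2}\\
\alpha&\mathcal A&(2),(1,4),(1,3,5)&123&\mu_{3,2}\\
\theta&\AR_3\times\SGT(\kk)&(2),(1,3),(1,3,4)&123&t_{2,3}
\end{array}
\]
Both ends have top entry $2$ and inversion number $1$. The starting triangle represents the matrix \eqref{eq:asm}, as explained in Section \ref{sec:asm}.
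\end{example}

Taking generating functions gives the refined operator formula. Let $E_{k_j}$ be the operator that replaces $k_j$ by $k_j+1$.

\begin{corollary}[Fischer and Schreier-Aigner \cite{FS}]
For every $\kk\in\mathbb Z^n$, the signed sum of $u^{\eta_u}v^{\eta_v}w^{\eta_w}\prod_iX_i^{\eta_i}$ over $\GMT(\kk)$ equals
\[
\prod_{i=1}^n\bigl(uX_i+vX_i^{-1}+w\bigr)
\prod_{j<j'}\bigl(uE_{k_j}+vE_{k_{j'}}^{-1}+wE_{k_j}E_{k_{j'}}^{-1}\bigr)\,
\frac{\det\bigl(X_p^{k_j}\bigr)_{p,j=1}^n}{\prod_{p<q}(1-X_p/X_q)}.
\]
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}(a) we may sum over $\AR_n\times\SGT(\kk)$. The two products account for $\nu$ and $t$, so it remains to see that the quotient is the generating function of $\GT(\kk)$. By $\alpha$ and $\beta$, this generating function agrees, coefficient by coefficient, with that of the blank forests without forks. By Lemma \ref{lem:code} the latter is
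$\sum_\pi\sgn(\pi)\prod_jX_{\pi_j}^{k_j}\cdot\prod_{p<q}\sum_{m\ge0}(X_p/X_q)^m$.
\end{proof}

The quotient is $X_2X_3^2\cdots X_n^{n-1}$ times the Schur polynomial indexed by $(k_n-n+1,\dots,k_2-1,k_1)$. Subtracting $j-1$ from each $a_{i,j}$ removes this monomial and gives the conventions of \cite{FS}.

\subsection{A sijection $\GMT(\kk)^*\Rightarrow\SGT(\kk)^*$}

Given a list of arrows that are not all $\NW$, we \emph{toggle} it by applying $\NE\leftrightarrow\both$ to its first arrow different from $\NW$. This involution changes the parity of $\eta_w$ and preserves $\einv$.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
The sijection in (a) preserves $\eta_w$. It is therefore also a sijection $\GMT(\kk)^*\Rightarrow\AR_n^*\times\SGT(\kk)^*$, compatible with $\etop$ and $\einv$. Compose it with the sijection $\AR_n^*\times\SGT(\kk)^*\Rightarrow\SGT(\kk)^*$ that deletes $\nu$ if $\nu=(\NW,\dots,\NW)$ and toggles $\nu$ otherwise. This second sijection preserves both statistics and commutes with translation of the entries.
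\end{proof}

\subsection{Alternating sign matrices}\label{sec:asm}

For completeness we include the passage from ASMs to $\GMT(\kk)^*$, which follows \cite[Problem 7]{FK} and \cite[Sections 5.1 and 5.2]{Ino}. Call a row \emph{spaced} if each entry exceeds the preceding one by at least $2$. For spaced $\kk$, let $\MT(\kk)$ be the set of patterns in $\GT(\kk)$ whose rows are all spaced. These are the classical monotone triangles with $j-1$ added to the $j$th entry of each row. On $\MT(\kk)$, define $\einv$ as the number of positions with $a_{i,j}=a_{i+1,j+1}-1$.

Given an $n\times n$ ASM $A$, let $c_{i,1}<\dots<c_{i,i}$ be the columns whose first $i$ entries sum to $1$. Setting $a_{i,j}=c_{i,j}+j-1$ is the standard bijection onto $\MT(1,3,\dots,2n-1)$ \cite{MRR}. It sends the column of the $1$ in the first row to $\etop$. The inversion number of $A$ is
\[
\sum_{i<i',\ j'\le j}A_{i,j}A_{i',j'}=\sum_{1\le j\le i<n}\ \sum_{j'\le c_{i,j}}A_{i+1,j'}.
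\]
The inner sum equals $\#\{h:c_{i+1,h}\le c_{i,j}\}-j$. By interlacing it is $1$ if $c_{i,j}=c_{i+1,j+1}$ and $0$ otherwise. So the inversion number of $A$ is sent to $\einv$.

\begin{construction}\label{con:MT}
For spaced $\kk$ we give a sijection $\MT(\kk)\Rightarrow\GMT(\kk)^*$ compatible with $\etop$ and $\einv$.

Suppose that row $i+1$ of an element of $\GMT(\kk)$ is spaced. Then $L_{i,j}\le R_{i,j}$ for all $j$, and
\[
a_{i,j+1}-a_{i,j}\ge L_{i,j+1}-R_{i,j}+1=r(\mu_{i+1,j+1})+\ell(\mu_{i+1,j+1})+1\ge2.
\]
Hence all rows are spaced, no interval is negative, and the entries form an element of $\MT(\kk)$.

Conversely, an element of $\MT(\kk)$ decorated with arrows is admissible exactly when two rules hold. An entry equal to its upper right neighbour must carry $\NW$. An entry that exceeds its upper left neighbour by $1$ must carry $\NE$. Since the rows are spaced, no entry falls under both rules. Toggle the list of arrows at the entries that fall under neither. This cancels all decorations of the given monotone triangle except the one in which these arrows are all $\NW$. That one is positive, and its number of arrows $\NE$ is the inversion number of the monotone triangle. Match it with the monotone triangle.\qed
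\end{construction}

Composing with Theorem \ref{thm:main}(b) gives a sijection from $n\times n$ ASMs to $\SGT(1,3,\dots,2n-1)^*$ that is compatible with both statistics.

\begin{remark}
In \cite[Proposition 5.7]{Ino} this step is stated for all strictly increasing $\kk$, with spacing required only above the bottom row. Compatibility with $\einv$ fails in that generality. Every element of $\GMT(1,2,3)^*$ has rows $(1),(1,2),(1,2,3)$, and the arrows of these rows contribute the factors $1$, $z$ and $z(z-1)$ to the signed sum of $z^{\einv}$. The product is nonzero, although no monotone triangle has this bottom row. Theorem \ref{thm:main} and its application to ASMs are not affected.
\end{remark}

\subsection{Permuting the bottom row of a Gelfand-Tsetlin pattern}

Our proof did not need the sijections of \cite[Theorem 4.7]{Ino}, but forests also give maps with the same properties. Let $\eta_{\mathrm{row}}$ record the multiset of entries in each row.

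\begin{construction}
Let $\kk'$ be $\kk$ with $k_j$ and $k_{j+1}$ exchanged. We give a sijection $\GT(\kk)\Rightarrow-\GT(\kk')$ compatible with $\eta_{\mathrm{row}}$.

Let $W$ be the disjoint union of the blank forests with bottom row $\kk$ and those with bottom row $\kk'$. Extend $\beta$ to forests without forks by passing to the other bottom row, exchanging $\pi_j$ with $\pi_{j+1}$, and keeping $m$. This reverses the sign. In a blank forest the entries along strand $p$ depend only on $b_p$ and $m$, and $\beta$ preserves these whether or not there is a fork. So $\beta$ only permutes entries within rows, while $\alpha$ keeps all entries. Apply Lemma \ref{lem:GM} with $U=\GT(\kk)\sqcup\GT(\kk')$ and the statistic $\eta_{\mathrm{row}}$.\qed
\end{construction}

Note that $\GT(\kk)$ is empty if $k_j=k_{j+1}$. Now let $\kk$ range over a product of signed intervals whose $j$th and $(j+1)$st factors agree. Applying the construction to each $\kk$ with $k_j<k_{j+1}$ cancels the whole of $\bigsqcup_{\kk}\GT(\kk)$, compatibly with $\eta_{\mathrm{row}}$. This gives the second sijection in that theorem.

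\section{Conclusions}

Generalized monotone triangles and shifted Gelfand-Tsetlin patterns with an arrow row both reduce to the set of codes $(\pi,\tau,m)$. The reduction uses one involution that switches a parent and another that exchanges two strands. Compatibility with the statistics rests on the single formula \eqref{eq:weight}. This proves both of Inoue's refinements for all $\kk\in\mathbb Z^n$, together with translation invariance.

We do not claim that our sijections coincide with those of \cite{Ino}. Like them, ours rely on the involution principle, and we have no polynomial bound on the number of steps. It would be interesting to find a description that avoids the iteration.

\end{document}
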